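\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\oRe}{Re}

\title[Hilbert's theorem for isoparametric foliations]{Hilbert's theorem on sums of squares for isoparametric foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
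\subjclass[2020]{53C40; 14P99; 11E25.}
\keywords{Isoparametric polynomial, sum of squares, stubborn form, focal submanifold, convex form.}

\begin{document}

\begin{abstract}
Hilbert determined the degrees in which every nonnegative form is a sum of squares. We solve the same problem, in all degrees, for the forms that are constant on the leaves of an isoparametric foliation of a sphere, and we decide which of the extremal ones are sums of squares. This extends the classification of Ge and Tang. It also corrects that classification for six principal curvatures, where one of their two sextics is a sum of squares of Pfaffians. Along the way we answer completely Solomon's question on quadratic focal submanifolds, and we find a convex quartic form in $256$ variables that is not a sum of squares.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A real form is \emph{psd} if it takes no negative value, and \emph{sos} if it is a sum of squares of real forms. We write $\Sigma_{n,d}\subseteq P_{n,d}$ for the cones of \emph{sos} and \emph{psd} forms of even degree $d$ on $\R^n$. By Hilbert's theorem \cite{Hi}, the two cones coincide exactly when $n\leq2$, $d\leq2$ or $(n,d)=(3,4)$. Analogues for forms with a finite group of symmetries have been studied at length (see \cite{GKR,DR} and the references there).

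A \emph{non-sos} form may become \emph{sos} when it is multiplied by a power of $|x|^2$, or when it is raised to an odd power. Blekherman, Kozhasov and Reznick \cite{BKR} call a \emph{psd} form \emph{stubborn} if none of its odd powers is \emph{sos}. They proved this property for the extremal \emph{non-sos} ternary sextics and for the Horn form (see also \cite{BBK}).

In this paper the role of the symmetry group is played by an isoparametric foliation. Consider a hypersurface of $\Sph^{n-1}$ with $g$ distinct constant principal curvatures. M\"unzner \cite{Mu} showed that $g\in\{1,2,3,4,6\}$, and that the hypersurface lies in a level set of a form $F$ of degree $g$ with
\begin{equation}\label{CM}
|\nabla F|^2=g^2|x|^{2g-2},\qquad \Delta F=\tfrac{g^2}{2}(m_--m_+)|x|^{g-2}.
\end{equation}
The form $F$ is the \emph{isoparametric polynomial}, and $m_\pm\geq1$ are the multiplicities of the principal curvatures. The level sets of $F$ in the sphere are the \emph{leaves}. The two extreme leaves $M_\pm=F^{-1}(\pm1)\cap\Sph^{n-1}$ are the \emph{focal submanifolds}. These foliations have been classified (see \cite{CR} for background). For $g=4$ they are of OT-FKM type \cite{OT,FKM}, apart from two homogeneous ones \cite{CCJ,Im,Chi}. For $g=6$ there are two, both homogeneous \cite{DN,Mi13,QT}.

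Ge and Tang \cite{GT} initiated the systematic study of the \emph{psd} forms
\[
G_F^\pm=|x|^g\pm F\quad(g\text{ even}),\qquad H_F=|x|^{2g}-F^2 .
\]
They showed that $H_F$ and $|x|^{g-2}G_F^\pm$ are always \emph{sos}. Continuing work of Solomon \cite{So}, they found all cases with $g=4$ in which $G_F^\pm$ is \emph{sos}. For the OT-FKM type, Ge, Jia and Zhao \cite{GJZ} recently reproved this list by semidefinite programming and studied the number of squares.

For $g=6$ it is stated in \cite[Table 1 and Theorem 5.1]{GT} that neither of $G_F^\pm$ is \emph{sos}. \emph{This is incorrect for one of the two signs}: Theorem \ref{thm-pf} below writes that form as a sum of seven squares. So for every even $g$ we may change the sign of $F$ to make $G_F^-$ \emph{sos}. We fix such a sign throughout, by taking $F(u,v)=|u|^2-|v|^2$ for $g=2$ and the normal forms (\ref{F-exc}), (\ref{F-FKM}), (\ref{F-g6}) for $g=4,6$.

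Define $\rho=\rho(F)$ by Table \ref{table-1}, in which $(4,3)^I$ is the indefinite OT-FKM class. The last column is explained before Theorem \ref{thm-focal}.

\begin{table}[h]
\caption{The numbers $\rho(F)$ and $e(M_-)$}\label{table-1}
\centering
\begin{tabular}{|c|l|c|c|}
\hline
$g$ & $(m_+,m_-)$ & $\rho(F)$ & $e(M_-)$\\
\hline
$2$ & all & $0$ & $1$\\
\hline
$4$ & $(1,k)$, $(2,2k-1)$, $(3,4)$, $(4,3)^I$, $(5,2)$, $(6,1)$ & $0$ & $2$\\
\hline
$4$ & $(3,4k)$ with $k\geq2$ & $1$ & $2$\\
\hline
$4$ & all other classes & $1$ & $3$\\
\hline
$6$ & $(1,1)$ & $1$ & $4$\\
\hline
$6$ & $(2,2)$ & $2$ & $5$\\
\hline
\end{tabular}
\end{table}

Call a form \emph{basic} if it is constant on every leaf, and let $\Sigma^F_d\subseteq P^F_d$ be the cones of basic forms in $\Sigma_{n,d}$ and $P_{n,d}$. For even $g$ the cone $P^F_g$ is generated by $G_F^+$ and $G_F^-$. Thus the problem of \cite{GT} is whether $P^F_d=\Sigma^F_d$ for $d=g$. Our main result covers every degree.

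\begin{thm}\label{thm-hilbert}
Let $F$ be an isoparametric polynomial of degree $g$, and let $d$ be even. Then $P^F_d\neq\Sigma^F_d$ if and only if one of the following holds:
\begin{enumerate}
\item $g=4$, $\rho(F)=1$ and $d\equiv4\pmod 8$;
\item $g=6$, $m_\pm=1$ and $d\equiv6\pmod{12}$;
\item $g=6$, $m_\pm=2$ and $d\equiv6$ or $8\pmod{12}$.
\end{enumerate}
\end{thm}

For even $g$ this is deduced from a finer statement, which applies in particular to every extreme ray of every cone $P^F_d$.

\begin{thm}\label{thm-products}
Let $g$ be even, let $r,a,b,c\geq0$ be integers, and let $t_1,\dots,t_c\in(-1,1)$. The form
\begin{equation}\label{product}
|x|^{2r}\,(G_F^+)^a\,(G_F^-)^b\,\prod_{j=1}^c\big(F-t_j|x|^g\big)^2
\end{equation}
is \emph{non-sos} if and only if $a$ is odd, $b=0$ and $r<\rho(F)$.
\end{thm}

In particular, $G_F^+$ is either \emph{sos} or stubborn, and $|x|^{2\rho}$ is the smallest power of $|x|^2$ that makes it, or any of its odd powers, \emph{sos}. For $g=6$, the denominator $|x|^4$ of \cite{GT} is therefore optimal for $G_F^+$ if $m_\pm=2$, and can be lowered to $|x|^2$ if $m_\pm=1$.

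The proofs also give information on the focal submanifolds. Let $e(M_\pm)$ be the least $e$ such that $M_\pm$ is the set of common zeroes in $\Sph^{n-1}$ of some forms of degree $e$. Solomon \cite{So} asked when both focal submanifolds with $g=4$ are quadratic, that is, when $e(M_\pm)=2$. Ge and Tang showed that $M_-$ is not quadratic in the two exceptional classes and in the definite OT-FKM classes. They expected the same whenever $G_F^+$ is \emph{non-sos} \cite[Section 6.4]{GT}. They also conjectured that for $g=6$, $m_\pm=2$, no nonzero cubic form vanishes on $M_+$ or on $M_-$ \cite[Section 5]{GT}.

\begin{thm}\label{thm-focal}
For even $g$ we have $e(M_+)=g/2$, and $e(M_-)$ is given by Table $\ref{table-1}$. For $g=6$, no nonzero form of degree less than $e(M_-)$ vanishes on $M_-$.
\end{thm}

So the expectation for $g=4$ holds with exactly one infinite family of exceptions. The conjecture for $g=6$ fails for $M_+$, while for $M_-$ it holds even for quartic forms.

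Finally we measure how far $G_F^+$ is from being \emph{sos}. For even $g$, let $\gamma(F)\geq1$ be the least $\gamma$ for which $\gamma|x|^g+F$ is \emph{sos}. Then $\Sigma^F_g$ is generated by $G_F^-$ and $\gamma(F)|x|^g+F$.

\begin{thm}\label{thm-gamma}
\begin{enumerate}
\item For $g=4$ and $(m_+,m_-)=(2,2)$ or $(5,4)$, we have $\gamma(F)=7/5$.
\item For $g=6$, we have $\gamma(F)=7/5$ if $m_\pm=1$, and $\gamma(F)=55/26$ if $m_\pm=2$.
\item For every class of OT-FKM type,
\[\tfrac12\sqrt{m_++1}\ \leq\ \gamma(F)+1\ \leq\ 2\sqrt{m_++1}.\]
\item For $g=4$ and $(m_+,m_-)=(16,111)$, we have $\gamma(F)=79/23$.
\end{enumerate}
\end{thm}

Part (3) gives the order of growth only, and we have no closed formula for a general Clifford system. Part (4) yields a convex \emph{non-sos} quartic in $256$ variables (Corollary \ref{cor-convex}). The smallest earlier example known to us is Saunderson's \cite{Sa}, in $272$ variables.

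Theorems \ref{thm-hilbert}--\ref{thm-focal} rest on one observation, made in Section \ref{sec-general}. A form whose square occurs in an \emph{sos} expression of an odd power of $G_F^+$ must alternate in sign at the successive points of $M_+$ on a normal circle. For $g=4$ this conflicts with closed chains of odd length (Sections \ref{sec-exc} and \ref{sec-FKM}). For $g=6$ it conflicts with the bracket relations of the short roots of $\fg_2$, and a Casimir estimate handles the extra factor $|x|^2$ (Section \ref{sec-g6}). Theorem \ref{thm-gamma} is proved in Section \ref{sec-further}.

\section{General results from normal planes}\label{sec-general}

In this section we reduce Theorems \ref{thm-hilbert} and \ref{thm-products} to two statements about $G_F^\pm$, and we prove the lemma used in all the \emph{non-sos} cases.

Call an orthonormal pair $(x,\xi)$ in $\R^n$ a \emph{normal pair}, and its span a \emph{normal plane}, if
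\[
F(\cos\theta\,x+\sin\theta\,\xi)=\cos g\theta\qquad\text{for all }\theta.
\]
Then $x\in M_+$. By \cite{Mu}, a point of $M_+$ and a unit normal vector of $M_+\subset\Sph^{n-1}$ at that point form a normal pair. Hence the normal planes cover $\R^n$. We also use two consequences of (\ref{CM}) from \cite[Section 2]{GT}, the second for even $g$:
\begin{equation}\label{GT-id}
g^2H_F=|\nabla F\wedge x|^2,\qquad 2g^2|x|^{g-2}G_F^\pm=|\nabla G_F^\pm|^2 .
\end{equation}

\begin{lem}\label{lem-basic}
Let $d$ be even. If $g$ is odd, then $P^F_d=\Sigma^F_d$. If $g$ is even and $d=kg+2r$ with $0\leq2r<g$, then the extreme rays of $P^F_d$ are spanned by the forms $(\ref{product})$ with $a+b+2c=k$, and these forms generate $P^F_d$.
\end{lem}

\begin{proof}
On the unit circle of a normal plane, a basic form $p$ of degree $d$ is an even trigonometric polynomial of degree at most $d$ and period $2\pi/g$. So it equals $\varphi(\cos g\theta)$ for a polynomial $\varphi$ of degree at most $d/g$. The circle meets every leaf, so $p=|x|^d\varphi(F/|x|^g)$. Thus $p$ is \emph{psd} exactly when $\varphi\geq0$ on $[-1,1]$.

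The polynomials of degree at most $k$ that are nonnegative on a compact interval form a closed pointed cone, which is generated by its extreme rays. A nonzero element $\varphi$ is extremal exactly when it has $k$ roots in the interval, counted with multiplicity. Indeed, let $\psi$ be the factor of $\varphi$ collecting these roots. Every summand of $\varphi$ in the cone is divisible by $\psi$, so $\varphi$ is extremal if $\deg\psi=k$. If $\deg\psi<k$, then $\varphi\pm\varepsilon\psi$ and $\varphi\pm\varepsilon t\psi$ lie in the cone for small $\varepsilon$, so $\varphi$ is not extremal. This proves the assertion for even $g$.

If $g$ is odd, then $p(-x)=p(x)$ gives $\varphi(t)=\chi(t^2)$, with $\deg\chi\leq d/(2g)$ and $\chi\geq0$ on $[0,1]$. By the previous paragraph, $\chi(u)$ is a sum of products of $u$, $1-u$ and squares, each product having degree at most $d/(2g)$. The factors $u$ and $1-u$ correspond to $F^2$ and $H_F$, which are \emph{sos} by (\ref{GT-id}).
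\end{proof}

From now on $g$ is even.

\begin{prop}\label{prop-red}
Theorems $\ref{thm-hilbert}$ and $\ref{thm-products}$ hold for $F$ provided that
\begin{itemize}
\item[(A)] $G_F^-$ and $|x|^{2\rho}G_F^+$ are \emph{sos};
\item[(B)] $|x|^{2r}(G_F^+)^s$ is \emph{non-sos} whenever $s$ is odd and $0\leq r<\rho$.
\end{itemize}
\end{prop}

\begin{proof}
If $a$ is even or $r\geq\rho$, then (\ref{product}) is \emph{sos} by (A). If $a$ is odd and $b\geq1$, then it is \emph{sos} because $G_F^+G_F^-=H_F$ and $G_F^-$ are.

The remaining case follows from (B) once we show that a factor $R^2$, where $R=F-t|x|^g$ and $|t|<1$, can be cancelled from an \emph{sos} form. On a normal plane, $R$ is a product of $g$ pairwise non-proportional real linear forms. Hence $R$ is square-free, and each of its irreducible factors takes both signs. Such a factor divides every polynomial that vanishes on its real zeroes \cite[Theorem 4.5.1]{BCR}. So if $R^2p=\sum h_j^2$, then $R$ divides every $h_j$, and $p$ is \emph{sos}. This proves Theorem \ref{thm-products}.

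By Lemma \ref{lem-basic}, it follows that $P^F_d\neq\Sigma^F_d$ exactly when $d=kg+2r$ with $k$ odd and $0\leq r<\rho$. This is Theorem \ref{thm-hilbert}.
\end{proof}

For odd $s\geq1$ and an integer $r$, let $\cI_{s,r}$ be the space of forms of degree $sg/2+r$ whose partial derivatives of order less than $s$ vanish on $M_-$. In particular, $\cI_{1,r}$ consists of all forms of degree $g/2+r$ vanishing on $M_-$. Near a point $y\in M_-$ we have $G_F^+(x)=O(|x-y|^2)$. Therefore
\begin{equation}\label{summands}
|x|^{2r}(G_F^+)^s=\sum_j h_j^2\quad\Longrightarrow\quad h_j\in\cI_{s,r}\ \text{ for all }j.
\end{equation}

\begin{lem}\label{lem-circle}
Let $s$ be odd. Then $\cI_{s,r}=0$ for $r<0$. For every normal pair $(x,\xi)$,
\begin{align}
h(\cos\theta\,x+\sin\theta\,\xi)&=\cos^s\tfrac{g\theta}{2}\cdot h(x), && h\in\cI_{s,0},\label{circle0}\\
h(\cos\theta\,x+\sin\theta\,\xi)&=\cos^s\tfrac{g\theta}{2}\cdot\big(h(x)\cos\theta+dh_x(\xi)\sin\theta\big), && h\in\cI_{s,1}.\label{circle1}
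\end{align}
An element of $\cI_{s,0}$ that vanishes on $M_+$ is zero.
\end{lem}

\begin{proof}
The binary form $C(a,b)=\oRe\,(a+\sqrt{-1}\,b)^{g/2}$ is a product of $g/2$ pairwise non-proportional real linear forms. At its zeroes on the unit circle, $ax+b\xi$ lies in $M_-$. So for $h\in\cI_{s,r}$ the binary form $h(ax+b\xi)$ is divisible by $C^s$. The quotient is a form of degree $r$, and it is zero if $r<0$. For $r=0,1$ it is found from the value and the derivative at $\theta=0$. The two vanishing statements follow because the normal planes cover $\R^n$.
\end{proof}

For $g=4$, taking $\theta=\pi/2$ in (\ref{circle0}) gives
\begin{equation}\label{flip}
h(\xi)=-h(x)\qquad\text{for all }h\in\cI_{s,0}\text{ and all normal pairs }(x,\xi).
\end{equation}

\section{On the classes with $g=4$, $(m_+,m_-)=(2,2),(5,4)$}\label{sec-exc}

In this section we treat the two classes with $g=4$ that are not of OT-FKM type. With $\mathbb{F}=\R$ and $\C$ respectively, their polynomials are (see \cite{So}, \cite[Section 3]{GT})
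\begin{equation}\label{F-exc}
F(Z)=|Z|^4-2|Z\wedge Z|^2,\qquad Z\in\Lambda^2\mathbb{F}^5 .
\end{equation}
Statement (A) follows from (\ref{F-exc}) and (\ref{GT-id}).

\begin{thm}\label{thm-exc}
For the polynomials $(\ref{F-exc})$, $\cI_{s,0}=0$ for every odd $s$.
\end{thm}

\begin{proof}
A point of $M_+$ is a unit decomposable bivector. So it equals $e_1\wedge e_2$ for some orthonormal basis $e_1,\dots,e_5$ of $\mathbb{F}^5$. Put $e_{ij}=e_i\wedge e_j$. For distinct $i,j,k,l$ and real $a,b$ we have
\[F(ae_{ij}+be_{kl})=(a^2+b^2)^2-8a^2b^2,\]
so $(e_{ij},e_{kl})$ is a normal pair. By (\ref{flip}), any $h\in\cI_{s,0}$ changes sign at each of the five steps of
\[
e_{12},\quad e_{34},\quad e_{15},\quad e_{23},\quad e_{45},\quad e_{12}.
\]
Hence $h(e_{12})=0$. Thus $h$ vanishes on $M_+$, and $h=0$ by Lemma \ref{lem-circle}.
\end{proof}

\begin{rem}
The case $s=1$ is due to Ge and Tang \cite[Section 3]{GT}. They observed that $G_F^+/2$ restricts to the Horn form on the span of such a pentagon. The stubbornness of these two forms can therefore also be read off from that of the Horn form \cite{BKR}.
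\end{rem}

\section{On the classes of OT-FKM type with $g=4$}\label{sec-FKM}

In this section $P_0,\dots,P_m$ is a symmetric Clifford system on $\R^{2l}$. That is, the $P_\alpha$ are pairwise anticommuting symmetric involutions. The polynomial
\begin{equation}\label{F-FKM}
F(x)=|x|^4-2\sum_{\alpha=0}^m\langle P_\alpha x,x\rangle^2
\end{equation}
has $(m_+,m_-)=(m,l-m-1)$, and $M_+$ is cut out by the forms $\langle P_\alpha x,x\rangle$. For $m\equiv0\pmod4$, the system is \emph{definite} if $P_0\cdots P_m=\pm I$, and \emph{indefinite} otherwise.

Clearly $G_F^-$ is \emph{sos}. For the classes with $\rho=0$, explicit \emph{sos} expressions of $G_F^+$ are given in \cite{So} and \cite[Theorem 4.1]{GT}. Together with (\ref{GT-id}), this gives (A) in all cases.

If $m\geq3$, then $l$ is divisible by $4$ \cite{FKM}, and $l\geq m+2$. The classes with $m\geq3$ and $l\leq8$ are therefore $(3,4)$, $(5,2)$, $(6,1)$ and the two classes $(4,3)$. So $\rho=1$ exactly for the definite class $(4,3)$ and for the classes with $m\geq3$ and $l>8$.

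The following lemma extends to all odd $s$ the anticommutation relations found for quadratic forms in \cite[Section 4.1]{GT}.

\begin{lem}\label{lem-anti}
If $s$ is odd and $h\in\cI_{s,0}$, then $h\circ P_\alpha=-h$ for all $\alpha$.
\end{lem}

\begin{proof}
Let $x\in M_+$ and $y=ax+bP_\alpha x$. Then $|y|^2=a^2+b^2$ and $\langle P_\beta y,y\rangle=2ab\,\delta_{\alpha\beta}$, so $(x,P_\alpha x)$ is a normal pair. By (\ref{flip}), the form $h+h\circ P_\alpha$ vanishes on $M_+$. It lies in $\cI_{s,0}$ because $F\circ P_\alpha=F$. Hence it is zero by Lemma \ref{lem-circle}.
\end{proof}

\subsection{The case $m\geq4$}

\begin{thm}\label{thm-m4}
Let $m\geq4$ and $\rho=1$. There is a point of $M_+$ at which every element of $\cI_{s,0}$ vanishes, for every odd $s$. Consequently $G_F^+$ is stubborn and $M_-$ is not quadratic.
\end{thm}

\begin{proof}
The product $J=P_0P_1P_2P_3P_4$ is a symmetric involution. It commutes with $P_0,\dots,P_4$ and anticommutes with the other $P_\alpha$. Let $E$ be an eigenspace of $J$ of largest dimension. Then $\dim E\geq l$, and $\dim E=16$ for the definite class $(4,3)$. In all cases $\dim E>8$.

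The two eigenspaces $E_\pm$ of $P_0$ on $E$ are interchanged by each of $P_1,\dots,P_4$, so both have dimension greater than $4$. Choose $u\in E_+$, and then $v\in E_-$ orthogonal to $P_1u,\dots,P_4u$, with $|u|^2=|v|^2=1/2$. The unit vector $x=u+v$ satisfies $\langle P_\alpha x,x\rangle=0$ for $\alpha\leq4$. The same holds for $\alpha\geq5$, because then $P_\alpha E\perp E$. So $x\in M_+$.

Let $h\in\cI_{s,0}$. Since $Jx=\pm x$ and $h$ has even degree, Lemma \ref{lem-anti} gives $h(x)=h(Jx)=(-1)^5h(x)$. Thus $h(x)=0$. As $G_F^+(x)=2$, it follows from (\ref{summands}) that $(G_F^+)^s$ is \emph{non-sos}. Taking $s=1$, every quadratic form vanishing on $M_-$ also vanishes at $x\notin M_-$.
\end{proof}

\subsection{The case $m=3$}
Here there is no real common zero outside the cone over $M_-$. The obstruction comes from complex zeroes of $G_F^+$ instead.

\begin{thm}\label{thm-m3}
Let $m=3$ and $l>8$. Then $G_F^+$ is stubborn, but $M_-$ is quadratic.
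\end{thm}

\begin{proof}
The product $\omega=P_0P_1P_2P_3$ is a symmetric involution that anticommutes with every $P_\alpha$. So its fixed space $U$ has dimension $l$, and $P_\alpha U=U^\perp$. Since $l>8$, we can choose successively unit vectors $e_1,e_2,e_3\in U$ such that
\begin{equation}\label{orth}
\langle P_0P_\alpha e_i,e_j\rangle=0,\qquad \alpha=0,1,2,3,
\end{equation}
for $i<j$. Each $P_0P_\alpha$ is the identity or is skew-symmetric, so (\ref{orth}) holds for all $i\neq j$.

Suppose that $(G_F^+)^s=\sum_\nu h_\nu^2$ with $s$ odd. By (\ref{summands}) and Lemma \ref{lem-anti}, $h_\nu\circ P_0=-h_\nu$ and $h_\nu\circ\omega=h_\nu$. Fix $i\neq j$ and put $y=ae_i+bP_0e_j$. By (\ref{orth}) all $\langle P_\alpha y,y\rangle$ vanish, so $G_F^+(y)=2(a^2+b^2)^2$. Since $\omega y=ae_i-bP_0e_j$, the form $h_\nu(y)$ is even in $b$. Thus $h_\nu(y)=L_\nu(a^2,b^2)$ for a real binary form $L_\nu$ of degree $s$. The identity
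\[
\sum_\nu L_\nu(A,B)^2=2^s(A+B)^{2s}
\]
holds for $A,B\geq0$, and hence for all real $A,B$. It forces each $L_\nu$ to be a constant multiple of $(A+B)^s$. In particular $L_\nu(1,0)=L_\nu(0,1)$, that is,
\[
h_\nu(e_i)=h_\nu(P_0e_j)=-h_\nu(e_j).
\]
Applying this to $(i,j)=(1,2),(2,3),(3,1)$ gives $h_\nu(e_1)=0$ for all $\nu$. This contradicts $G_F^+(e_1)=2$.

For the second assertion, recall that a Clifford system with $m=3$ is determined by $l=4k$ up to orthogonal conjugation \cite{FKM}. So we may take $\R^{2l}=\mathbb{H}^k\oplus\mathbb{H}^k$ with the operators
\[
P_q(u,v)=(qv,\bar qu),\qquad q=1,\mathbf{i},\mathbf{j},\mathbf{k}.
\]
The same formula defines an orthogonal map $P_q$ for every unit quaternion $q$, and
\[\sum_\alpha\langle P_\alpha x,x\rangle^2=\max_{|q|=1}\langle P_qx,x\rangle^2.\]
Hence a unit vector $x=(u,v)$ lies in $M_-$ if and only if it is fixed by some $P_q$, that is, $u=qv$ with $|q|=1$. This is equivalent to the quadratic equations
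\[
\bar u_iu_j=\bar v_iv_j,\qquad 1\leq i,j\leq k .
\]
Indeed, they clearly follow from $u=qv$. Conversely, if they hold, choose $i$ with $|u_i|=|v_i|\neq0$. Then $u=qv$ for the unit quaternion $q=\bar u_i^{-1}\bar v_i$.
\end{proof}

\section{On the classes with $g=6$}\label{sec-g6}

In this section we treat the two classes with $g=6$, and then complete the proofs of Theorems \ref{thm-hilbert}--\ref{thm-focal}.

Let $\fg=\fg_2\subset\mathfrak{so}(7)$ be the compact Lie algebra of type $G_2$, with $|X|^2=-\frac12\tr X^2$, and let $\ft$ be a maximal abelian subalgebra. An element $X\in\ft$ has eigenvalues $0$ and $\pm\sqrt{-1}\,t_i$, $i=1,2,3$, on $\C^7$, where $t_1+t_2+t_3=0$. This identifies $\ft$ isometrically with a plane in $\R^3$. The short roots are $\pm t_i$, of squared length $2/3$. The long roots are $t_i-t_j$, of squared length $2$.

Let $\fg=\fk\oplus\fp$ be the eigenspace decomposition of the Chevalley involution. Then $\fk\cong\mathfrak{so}(4)$ and $\ft\subset\fp$. The real root plane of a pair of roots $\pm\alpha$ has an orthonormal basis $Y_\alpha\in\fk$, $Z_\alpha\in\fp$ with
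\begin{equation}\label{root-rel}
[H,Y_\alpha]=\alpha(H)Z_\alpha,\quad [H,Z_\alpha]=-\alpha(H)Y_\alpha,\quad [Y_\alpha,Z_\alpha]=\alpha^\sharp\qquad(H\in\ft),
\end{equation}
where $\alpha^\sharp\in\ft$ is dual to $\alpha$.

The foliation with $m_\pm=2$ consists of the adjoint orbits of $K=G_2$ in the unit sphere of $\fg$. The foliation with $m_\pm=1$ consists of the orbits of $K=SO(4)$ in the unit sphere of $\fp$ (see \cite{OT,Mi93,Mi13}). In both cases every orbit meets $\ft$. Up to sign, $F$ is the invariant sextic that equals $\cos6\theta$ on the unit circle of $\ft$, where $\theta$ is measured from the kernel of a root. Put
\[
x_1=\tfrac1{\sqrt2}(0,1,-1),\quad x_2=\tfrac1{\sqrt2}(-1,0,1),\quad x_3=\tfrac1{\sqrt2}(1,-1,0),\quad \xi_i=\tfrac1{\sqrt3}(x_{i+1}-x_{i+2}),
\]
with indices modulo $3$. Then $t_i(x_i)=0$, and $\xi_i$ is a unit vector parallel to $t_i^\sharp$. The circle $\cos\theta\,x_i+\sin\theta\,\xi_i$ passes through $x_{i+1}$ and $x_{i+2}$ at $\theta=2\pi/3$ and $\theta=-2\pi/3$. Along it, $54(t_1t_2t_3)^2=\sin^23\theta$. So we may take
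\begin{equation}\label{F-g6}
F(X)=|X|^6-108\,(t_1t_2t_3)^2=18\tr X^6-\tfrac54(\tr X^2)^3,
\end{equation}
for $X$ in $\fg$ or $\fp$ with eigenvalues $0,\pm\sqrt{-1}\,t_i$. Then $M_+=Kx_1$, and $(kx_i,k\xi_i)$ is a normal pair for every $k\in K$.

\subsection{The \emph{sos} expressions}
Let $\Pf_j(X)$ be the Pfaffian of the skew-symmetric $6\times6$ matrix obtained from $X$ by deleting row $j$ and column $j$. It is a real cubic form in $X$.

\begin{thm}\label{thm-pf}
For both classes with $g=6$,
\begin{equation}\label{pf-id}
G_F^-(X)=108\sum_{j=1}^7\Pf_j(X)^2 .
\end{equation}
If $m_\pm=1$, then $|X|^2G_F^+$ is also \emph{sos}.
\end{thm}

\begin{proof}
The sum in (\ref{pf-id}) is the sum of the principal $6\times6$ minors of $X$. This is the sixth elementary symmetric function of the eigenvalues, namely $(t_1t_2t_3)^2$. So (\ref{pf-id}) follows from (\ref{F-g6}).

Let $m_\pm=1$. By Miyaoka \cite{Mi93}, $F$ is congruent to $F_C\circ\pi$. Here $F_C$ is Cartan's isoparametric cubic on $\R^5$, with a suitable sign, and $\pi:\R^8\to\R^5$ is the quadratic Hopf map, which satisfies $|\pi(X)|=|X|^2$. Equation (\ref{CM}) for $F_C$ and Euler's formula give
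\[
\big|\nabla F_C(y)+3|y|\,y\big|^2=18\,|y|\,\big(|y|^3+F_C(y)\big).
\]
Put $y=\pi(X)$. The left side becomes a sum of five squares of quartic forms, and the right side becomes $18|X|^2G_F^+(X)$.
\end{proof}

\begin{rem}
The trace expression in (\ref{F-g6}) is the one used in \cite[Section 5]{GT}. Thus (\ref{pf-id}) contradicts one half of each of Theorems 5.1 and 5.2 of that paper. The computation there is carried out for one focal submanifold with $m_\pm=1$, and the other is said to follow in the same way. That last step fails, since the Pfaffians vanish on one of the two.

The cubic covariant given by the Pfaffians is classical. It occurs, for instance, in Broer's equations for the subregular nilpotent variety \cite{Br}. For \emph{sos} expressions of the product over all the roots of a symmetric space, see Gorodski \cite{Go}.
\end{rem}

\subsection{The case $m_\pm=1$}
For $s=1$, the next result is the valid half of \cite[Theorem 5.2]{GT}.

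\begin{thm}\label{thm-61}
If $g=6$ and $m_\pm=1$, then $\cI_{s,0}=0$ for every odd $s$.
\end{thm}

\begin{proof}
Let $h\in\cI_{s,0}$. Taking $\theta=\pm2\pi/3$ in (\ref{circle0}) gives
\[
u(k):=h(kx_1)=h(kx_2)=h(kx_3),\qquad k\in K.
\]
Regard the elements of $\fk$ as left-invariant vector fields on $K$. Those that annihilate $u$ form a Lie subalgebra. It contains the three $Y_{t_i}$, because $[Y_{t_i},x_i]=0$.

In a Chevalley basis, $Y_\alpha$ is a multiple of $e_\alpha-e_{-\alpha}$. For $i\neq j$, the bracket $[Y_{t_i},Y_{t_j}]$ is therefore a combination of $Y_{t_i+t_j}$ and $Y_{t_i-t_j}$. The first belongs to the third pair of short roots. The second has a nonzero coefficient, because $t_i-t_j$ is a root and so $[e_{t_i},e_{-t_j}]\neq0$. Thus the subalgebra contains all six $Y_\alpha$ and equals $\fk$.

It follows that $h$ is constant on $M_+$. Since $M_+=-M_+$ and $h$ has odd degree $3s$, the constant is zero. Hence $h=0$ by Lemma \ref{lem-circle}.
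\end{proof}

\subsection{The case $m_\pm=2$}
On $K=G_2$ consider the left-invariant differential operators
\[
D_i=-\big(Y_{t_i}^2+Z_{t_i}^2\big),\qquad D=D_1+D_2+D_3 .
\]

\begin{lem}\label{lem-casimir}
If $u$ is a smooth function on $G_2$ with $Du=2u$, then $u$ is a sum of matrix coefficients of the adjoint representation.
\end{lem}

\begin{proof}
Let $\fh\cong\mathfrak{su}(3)$ be spanned by $\ft$ and the long root planes. Then $D$ is the Casimir operator of $\fg$ minus that of $\fh$. The fundamental weights $\omega_1,\omega_2$ of $\fg$ are the highest short root and the highest long root, with $\langle\omega_1,\omega_1\rangle=2/3$ and $\langle\omega_1,\omega_2\rangle=1$. The half-sums of the positive roots of $\fg$ and $\fh$ are $\omega_1+\omega_2$ and $\omega_2$.

Consider the irreducible $\fg$-module of highest weight $\lambda=a\omega_1+b\omega_2$. On an irreducible $\fh$-summand of highest weight $\mu$, the operator $D$ acts by the scalar
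\[
\big(|\lambda|^2-|\mu|^2\big)+2\langle\lambda-\mu,\omega_2\rangle+2\langle\lambda,\omega_1\rangle\ \geq\ 2\langle\lambda,\omega_1\rangle=\tfrac43a+2b .
\]
The inequality holds because $\mu$ is a weight of the module. So the eigenvalue $2$ can occur only for $\lambda=0,\omega_1,\omega_2$. For $\lambda=0$ the eigenvalue is $0$. For $\lambda=\omega_1$ the module is $\C^3\oplus\overline{\C^3}\oplus\C$ under $\fh$, with eigenvalues $\frac43,\frac43,4$. Only $\lambda=\omega_2$ remains, and the Peter--Weyl theorem completes the proof.
\end{proof}

\begin{thm}\label{thm-62}
If $g=6$ and $m_\pm=2$, then $\cI_{s,0}=\cI_{s,1}=0$ for every odd $s$.
\end{thm}

\begin{proof}
Multiplication by a nonzero linear form embeds $\cI_{s,0}$ in $\cI_{s,1}$. So it suffices to consider $h\in\cI_{s,1}$. Put $u_i(k)=h(kx_i)$ and $w_i=u_{i+1}-u_{i+2}$. Taking $\theta=\pm2\pi/3$ in (\ref{circle1}) gives
\begin{equation}\label{uw}
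u_1+u_2+u_3=0,\qquad w_i(k)=\sqrt3\;dh_{kx_i}(k\xi_i).
\end{equation}

Let $\sigma$ lie in the one-parameter subgroup generated by $Y_{t_i}$ or by $Z_{t_i}$. Then $\sigma x_i=x_i$. Hence $u_i(k\sigma)=u_i(k)$, while $w_i(k\sigma)=\sqrt3\,dh_{kx_i}(k\sigma\xi_i)$ depends linearly on $\sigma\xi_i$. By (\ref{root-rel}),
\[
-\big(\ad_{Y_{t_i}}^2+\ad_{Z_{t_i}}^2\big)\xi_i=2\,t_i(\xi_i)\,t_i^\sharp=\tfrac43\,\xi_i .
\]
Therefore $D_iu_i=0$ and $D_iw_i=\frac43w_i$. The first equation in (\ref{uw}) gives $u_1=-\frac12(u_2+w_2)=\frac12(w_3-u_3)$. It follows that
\[
Du_1=\tfrac23(w_3-w_2)=\tfrac23(2u_1-u_2-u_3)=2u_1 .
\]

By Lemma \ref{lem-casimir}, $u_1(k)=\sum_j\langle kv_j,v_j'\rangle$ for some $v_j,v_j'\in\fg$. The function $u_1$ is right-invariant under the stabilizer of $x_1$. After averaging, we may assume that this stabilizer fixes each $v_j$. Then $v_j$ commutes with $\ft$ and with $Y_{t_1}$, so $v_j\in\R x_1$. Thus $h$ agrees on $M_+$ with a linear form. But $h$ has even degree $3s+1$ and $M_+=-M_+$, so $h$ vanishes on $M_+$.

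Now all the $u_i$ and $w_i$ are zero. By (\ref{circle1}) and (\ref{uw}), $h$ vanishes on every plane $k\ft$. These planes cover $\fg$, so $h=0$.
\end{proof}

\begin{proof}[Proof of Theorems $\ref{thm-hilbert}$, $\ref{thm-products}$ and $\ref{thm-focal}$]
Odd $g$ is covered by Lemma \ref{lem-basic}. For $g=2$, statement (A) is obvious and (B) is empty. For $g=4$, (A) was noted in Sections \ref{sec-exc} and \ref{sec-FKM}. For $g=6$, it follows from Theorem \ref{thm-pf} and (\ref{GT-id}). Statement (B) follows from (\ref{summands}) and Theorems \ref{thm-exc}, \ref{thm-m4}, \ref{thm-m3}, \ref{thm-61} and \ref{thm-62}. Proposition \ref{prop-red} now gives Theorems \ref{thm-hilbert} and \ref{thm-products}.

By (A), $e(M_+)\leq g/2$ and $e(M_-)\leq g/2+\rho$. Lemma \ref{lem-circle}, which does not depend on the choice of sign, applies to $F$ and to $-F$ and gives $e(M_\pm)\geq g/2$. This settles $M_+$, and also $M_-$ when $\rho=0$. Theorem \ref{thm-m3} settles the classes $(3,4k)$ with $k\geq2$. In all remaining classes, the case $s=1$ of Theorems \ref{thm-exc}, \ref{thm-m4}, \ref{thm-61} and \ref{thm-62} gives $e(M_-)\geq g/2+\rho$, together with the last assertion of Theorem \ref{thm-focal}.
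\end{proof}

\section{Further results and applications}\label{sec-further}

In this section we prove Theorem \ref{thm-gamma} and apply it to convex forms. The exact values are obtained by the symmetry reduction of Gatermann and Parrilo \cite{GP}, in the form used by Saunderson \cite{Sa}.

\begin{lem}\label{lem-GP}
Let a compact group $K$ act orthogonally on $\R^n$. Suppose that the space $S^e\R^n$ of symmetric tensors is a sum of pairwise non-isomorphic real irreducible modules $V$. Let $\Phi_V(x)$ be the squared norm of the component of $x^e$ in $V$. Then the forms $\Phi_V$ generate the cone of $K$-invariant \emph{sos} forms of degree $2e$.
\end{lem}

\begin{proof}
Each $\Phi_V$ is invariant and \emph{sos}. An invariant \emph{sos} form equals $\langle Bx^e,x^e\rangle$ for a positive semidefinite operator $B$. After averaging, $B$ commutes with $K$. By Schur's lemma, $B$ is then a nonnegative scalar on each $V$.
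\end{proof}

\subsection{The constant $\gamma(F)$ outside the OT-FKM type}
Consider the class $(2,2)$ with $g=4$ and $K=SO(5)$, and the two classes with $g=6$. Their leaves are $K$-orbits, and $F$ is harmonic, so it has mean zero on the sphere.

Let $\cH\subset S^{g/2}\R^n$ be the space of traceless tensors. Its orthogonal complement is the $K$-module $\R$ for $g=4$ and $\R^n$ for $g=6$, and it contributes a multiple of $|x|^g$ in Lemma \ref{lem-GP}. The decompositions of $\cH$ listed below show that the lemma applies. Since $\cH$ is irreducible under $O(n)$, the mean of $\langle v,x^{g/2}\rangle^2$ over the sphere is $\kappa|v|^2$ for all $v\in\cH$, with a constant $\kappa>0$. So for the summands $V\subset\cH$ there are numbers $w_V$ with
\[
\Phi_V=\kappa\big(\dim V\cdot|x|^g+w_VF\big),\qquad \sum_Vw_V=0 .
\]
The last equation holds because $\sum_V\Phi_V$ is $O(n)$-invariant. By Lemma \ref{lem-GP},
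\begin{equation}\label{gamma-min}
\gamma(F)=\min\{\dim V/w_V\mid w_V>0\}.
\end{equation}

\begin{proof}[Proof of Theorem $\ref{thm-gamma}(1)$]
Regard $Z\in\Lambda^2\mathbb{F}^5$ as a skew-symmetric matrix with singular values $a,a,b,b,0$. Then $|Z|^2=a^2+b^2$ and $F=|Z|^4-8a^2b^2$. In the Frobenius norm,
\begin{equation}\label{75}
2\,\big\|ZZ^*-\tfrac25|Z|^2I\big\|^2=\tfrac75|Z|^4+F(Z).
\end{equation}
So $\gamma\leq7/5$ for both classes. For $\mathbb{F}=\R$, the space $\cH$ has three irreducible summands, of dimensions $5$, $14$ and $35$. The first corresponds to $Z\wedge Z$ and has $w=-5$. The second corresponds to the matrix in (\ref{75}) and has $w=10$. So the third has $w=-5$, and (\ref{gamma-min}) gives $\gamma=7/5$. For $\mathbb{F}=\C$, the lower bound follows by restriction to real $Z$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-gamma}(2)$]
Let $C=-\sum_jW_j^2$ be the Casimir operator of a simple factor of $K$. It acts on the irreducible module $\R^n$ by a scalar $c$. In the symmetric algebra,
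\[
C(x^3)=3c\,x^3-6\,x\cdot A(x),\qquad A(x)=\sum_j(W_jx)^2\in S^2(x^\perp).
\]
If $C'$ is a second such operator, possibly equal to $C$, it follows that
\[
\langle Cx^3,x^3\rangle=3c|x|^6,\qquad \langle Cx^3,C'x^3\rangle=9cc'|x|^6+12|x|^2\langle A(x),A'(x)\rangle .
\]
The invariant quartic $\langle A,A'\rangle$ is a multiple of $|x|^4$, since $g=6$. So neither expression involves $F$. Writing $c_V,c'_V$ for the eigenvalues of $C,C'$ on $V$, we obtain
\begin{equation}\label{moments}
\sum_Vw_V=\sum_Vc_Vw_V=\sum_Vc_Vc_V'w_V=0 .
\end{equation}

Up to signs, the seven Pfaffians are the components of an equivariant map to $\R^7$. So they span a nonzero $K$-module of dimension at most $7$, which must be the smallest summand $V$ in each table below. They vanish on $M_+$, so $w_V=-\dim V$ for this summand.

For $m_\pm=2$, the standard decomposition of $S^3\fg_2$ gives four summands of $\cH$. The three equations (\ref{moments}) determine the three remaining $w_V$:
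\[
\begin{array}{c|cccc}
\text{highest weight}&\omega_1&3\omega_1&2\omega_1+\omega_2&3\omega_2\\ \hline
\dim V&7&77&189&273\\
c_V&4&16&64/3&36\\
w_V&-7&182/5&-378/11&273/55
\end{array}
\]
By (\ref{gamma-min}), $\gamma=77\cdot\frac5{182}=\frac{55}{26}$.

For $m_\pm=1$, let $V_{a,b}$, with $a+b$ even, be the real $SO(4)$-module with complexification $S^a\C^2\otimes S^b\C^2$. The two Casimir operators, suitably scaled, act on it by $c_V=a(a+2)$ and $c_V'=b(b+2)$. We have $\fp=V_{3,1}$, and the Cauchy and Clebsch--Gordan formulae give six summands of $\cH$:
\[
\begin{array}{c|cccccc}
V&V_{1,1}&V_{5,1}&V_{7,1}&V_{3,3}&V_{5,3}&V_{9,3}\\ \hline
\dim V&4&12&16&16&24&40\\
c_V&3&35&63&15&35&99\\
w_V&-4&60/7&-32/7&32/7&-6&10/7
\end{array}
\]
To find the last row, use (\ref{moments}) with the coefficients $1$, $c_V$, $c'_V$ and $c_Vc'_V$. This shows that $\sum w_V=\sum c_Vw_V=0$ separately for $b=1$ and for $b=3$, which fixes each triple up to a factor. The two factors are determined by $w_{V_{1,1}}=-4$ and $\sum c_V^2w_V=0$. By (\ref{gamma-min}), $\gamma=12\cdot\frac7{60}=\frac75$.
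\end{proof}

\subsection{The constant $\gamma(F)$ for the OT-FKM type}
For the polynomial (\ref{F-FKM}), put $N=m+1$, $n=2l$ and $q(x)=\sum_\alpha\langle P_\alpha x,x\rangle^2$. Then $\lambda=(\gamma(F)+1)/2$ is the least number for which $\lambda|x|^4-q$ is \emph{sos}.

For $J\subseteq\{0,\dots,m\}$, let $P_J$ be the product of the $P_\alpha$ with $\alpha\in J$, in increasing order. If $J$ is nonempty and proper, then $P_J$ anticommutes with some $P_\alpha$, so $\tr P_J=0$. On symmetric matrices with the trace inner product, the maps $\epsilon_\alpha(Q)=P_\alpha QP_\alpha$ are commuting self-adjoint involutions. Let $T=\sum_\alpha\epsilon_\alpha$. The vectors $P_\alpha x$ are pairwise orthogonal, so
\begin{equation}\label{T-id}
\langle T(xx^t),xx^t\rangle=q(x),\qquad \|T(xx^t)\|^2=N|x|^4 .
\end{equation}

\begin{proof}[Proof of Theorem $\ref{thm-gamma}(3)$]
We must show that $\frac14\sqrt N\leq\lambda\leq\sqrt N$. The upper bound follows from (\ref{T-id}), which gives
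\[
\big\|T(xx^t)-\sqrt N\,xx^t\big\|^2=2\sqrt N\,\big(\sqrt N|x|^4-q(x)\big).
\]

Since $\lambda\geq1$, we may assume $N\geq17$ for the lower bound. Put $b_J=22$, $8/\sqrt N$, $24/N^2$ for $|J|=0,1,4$ respectively, and $b_J=0$ otherwise. The matrices $P_J$ with $b_J\neq0$ are symmetric. The differential operator $L=\frac18\sum_Jb_J\langle P_J\partial,\partial\rangle^2$ is a linear functional on quartic forms. For a symmetric matrix $Q$,
\begin{equation}\label{L}
L\big(\langle Qx,x\rangle^2\big)=\sum_Jb_J(\tr P_JQ)^2+2\langle BQ,Q\rangle,\qquad B=\sum_Jb_J\prod_{\alpha\in J}\epsilon_\alpha .
\end{equation}
The fourth elementary symmetric function of the $\epsilon_\alpha$ is $\frac1{24}\big(T^4-(6N-8)T^2+3N(N-2)\big)$. Hence, with $\tau=T/\sqrt N$,
\[
B=(\tau+2)^2(\tau^2-4\tau+6)+1+\frac{8\tau^2-6}{N}.
\]
This operator is positive definite, so $L\geq0$ on $\Sigma_{n,4}$.

Taking $Q=P_\alpha$ and $Q=I$ in (\ref{L}) gives
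\[
L(q)\geq8\sqrt N\,n^2,\qquad L(|x|^4)=22n^2+2n\sum_Jb_J\leq22n^2+4nN^2 .
\]
The $P_J$ with $0\notin J$ are pairwise orthogonal, so $n^2\geq2^{N-1}$. For $N\geq17$ this gives $4N^2\leq10n$, and hence $L(|x|^4)\leq32n^2$. Now $L(\lambda|x|^4-q)\geq0$ implies $\lambda\geq\frac14\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-gamma}(4)$]
Here $N=17$ and $n=256$. The $P_J$ with $|J|\in\{0,1,4,5,8\}$ are symmetric and pairwise orthogonal, of squared norm $256$. Their number is
\[
1+17+2380+6188+24310=32896=\dim S^2\R^{256},
\]
so they form a basis of the symmetric matrices. Those with $|J|=j$ span a copy of the $\mathrm{Spin}(17)$-module $\Lambda^j\R^{17}$. These five modules are irreducible and pairwise non-isomorphic. By Lemma \ref{lem-GP}, the invariant \emph{sos} quartics are generated by the five forms
\[
q_j=\sum_{|J|=j}\langle P_Jx,x\rangle^2,\qquad\text{where } q_0=|x|^4,\quad q_1=q .
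\]

We have $TP_J=(-1)^j(17-2j)P_J$ for $|J|=j$, and $xx^t=\frac1{256}\sum_J\langle P_Jx,x\rangle P_J$, the sum being over the basis. The identity $\|xx^t\|^2=|x|^4$ and the two identities (\ref{T-id}) therefore read
\[
\begin{aligned}
q_0+q_1+q_4+q_5+q_8&=256\,q_0,\\
17q_0-15q_1+9q_4-7q_5+q_8&=256\,q_1,\\
289q_0+225q_1+81q_4+49q_5+q_8&=17\cdot256\,q_0 .
\end{aligned}
\]
Solving them gives
\[
q_4=17|x|^4+11q,\qquad q_5=51|x|^4-23q,\qquad q_8=187|x|^4+11q .
\]
Hence $\lambda=51/23$ and $\gamma(F)=79/23$.
\end{proof}

\subsection{Application to convex forms}
Blekherman \cite{Bl} proved that convex \emph{non-sos} forms exist. In doing so he showed that a quartic form with values in $[\frac23,\frac43]$ on the unit sphere is convex. Thus $3|x|^4+F$ is convex for every isoparametric polynomial with $g=4$, and it is \emph{non-sos} exactly when $\gamma(F)>3$. This is how Saunderson \cite{Sa} obtained the first explicit example, which is a multiple of $3|x|^4+F$ for the definite class with $m=8$ on $\R^{272}$. Since $79/23>3$, Theorem \ref{thm-gamma} gives an example in fewer variables.

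\begin{cor}\label{cor-convex}
Let $P_0,\dots,P_{16}$ be a symmetric Clifford system on $\R^{256}$. Then the quartic form
\[
2|x|^4-\sum_{\alpha=0}^{16}\langle P_\alpha x,x\rangle^2
\]
is convex and is not a sum of squares.
\end{cor}

\end{document}
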